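\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{The Spanning Tree Monte Carlo Finite Element Algorithm for Electrostatic Interactions in Mobile Dielectrics.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Monte Carlo algorithm is described for charged particles whose motion also changes the permittivity of the medium. The Boltzmann factor of the Finite Element electrostatic energy is written exactly as the marginal of a positive local weight on a complex flux and a spanning tree of the mesh. In a box with periodic, Dirichlet or Neumann boundaries, a complete step, all field updates included, then has an expected cost independent of the size of the system, with linear memory. Autocorrelation times are proved to be at most a constant times those of a Metropolis chain with exact energies, in which the moves that change the permittivity are damped by an explicit function of the local field.
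\end{abstract}

\maketitle

The range of electrostatic interactions makes single particle moves expensive in simulations of $N$ charges. In a uniform medium, the multipole and multilevel successors of Ewald sums evaluate and complete a Metropolis move in $O(\log N)$ operations at fixed tolerance \cite{Hoft,Saunders,Gao}. Other methods decide a move from hierarchical bounds \cite{Muller} or from a factorized filter \cite{Kapfer}. All of them rely on a fixed pair potential. Colloids, proteins and solvent particles, however, carry their own permittivity. Moving one of them changes the Green function of Poisson's equation, and the energy is no longer a sum over pairs.

Two approaches start from the local field equations. Mazars \cite{Mazars} showed that, with the Finite Element method, the acceptance probability of a move takes a time independent of $N$. On a mesh of $n$ nodes, his algorithm stores the $n^2$ entries of the inverse stiffness matrix, spends $O(n)$ operations on each accepted move, and requires this matrix to stay fixed. Maggs and Rossetto \cite{Maggs02} sample an auxiliary flux constrained by Gauss's law, so that all updates are local. When the dielectric moves, the fluctuations of this flux produce a determinant, that is, a many-body force of thermal Casimir type which is absent from the Poisson model \cite{Maggs04,Duncan06}. Duncan, Sedgewick and Coalson remove it approximately with additional boson fields, many of which are needed on large lattices \cite{Duncan06,Duncan06b}; a modified sampling rule is proposed in ref.~\cite{Correct}. We know of no earlier algorithm for mobile dielectrics that is proved to be exact with a cost per move independent of $N$.

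In this letter, we construct such an algorithm. The main result is the identity (\ref{main}), in which a random spanning tree cancels the determinant exactly. It leads to a Markov chain with the correct Gibbs distribution, $O(1)$ expected operations per step and $O(N)$ memory, which never solves Poisson's equation. Since cheap steps are useful only if they decorrelate the system, we also prove the bounds (\ref{times}) on the autocorrelation and relaxation times.

We consider a cube divided into $n=L^3$ cells of side $h$, with $L=2^J\ge4$. Each cell is cut into the six tetrahedra that share a main diagonal, and the shape functions $\phi_i$ are piecewise linear. Each direction is either periodic or bounded by two walls, each of which is of Dirichlet or Neumann type. For a configuration $x$ of the particles, with permittivity $\varepsilon$ and charge density $\rho$, the Finite Element energy is
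\begin{equation}\label{W}
\begin{gathered}
W(x)=2\pi\sum_{i,k}\rho_i\,(A^{-1})_{ik}\,\rho_k,\\
A_{ik}=\int\varepsilon\,\nabla\phi_i\cdot\nabla\phi_k,\qquad \rho_i=\int\rho\,\phi_i .
\end{gathered}
\end{equation}
The indices run over the nodes that are not on a Dirichlet wall. If there is no such wall, the system is neutral and $A^{-1}$ is the pseudo-inverse. Both $A$ and $\rho_i$ depend on $x$. We wish to sample
\begin{equation}
\pi(x)\propto e^{-\beta[U(x)+W(x)]},
\end{equation}
where $U$ contains the short ranged interactions. Bounded boundary data only add local terms to $\rho_i$ and to $U$, and are included there.

A trial move displaces a uniformly chosen particle $a$ by a vector $\delta$, drawn from a symmetric distribution of bounded support. Primes denote quantities after the move, and moves with $U'=\infty$ are rejected at once. We make three assumptions:
\begin{itemize}
\item[(i)] $0<\varepsilon_-\le\varepsilon\le\varepsilon_+$.
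\item[(ii)] Hard cores bound the number of particles per cell, and $n/N$ is bounded, with $N\ge2$.
\item[(iii)] A move changes $\varepsilon$ and $\rho_i$ only within a bounded number of cells from the particle. The changes of $\rho_i$ are bounded and, Dirichlet nodes being counted, sum to zero. The changes of $A$, $\rho_i$ and $U$ can be computed in a bounded number of operations.
\end{itemize}
The letters $C$ and $c$ denote positive constants that may depend on these bounds, on $\beta$ and on $h$, but never on $N$, $L$ or $x$. The symbol $\asymp$ means that a ratio lies between two such constants. Real arithmetic, elementary functions and random variates have unit cost.

In each tetrahedron, the components of the gradient are differences along three edges of the cubic grid. Hence $A=B^{\sf T}\gamma B$, where $(Bv)_e$ is the difference of the nodal values of $v$ along the oriented grid edge $e$, and $\gamma$ is diagonal. The entry $\gamma_e$ is $h/6$ times the sum of the mean permittivities of the one to six tetrahedra that contain $e$. We set
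\begin{equation}
r_e=\frac{h\varepsilon_-}{6\gamma_e},\quad
q_i=\Big(\frac{24\pi\beta}{h\varepsilon_-}\Big)^{1/2}\rho_i,\quad
\kappa=\frac{6\varepsilon_+}{\varepsilon_-},
\end{equation}
so that $1/\kappa\le r_e\le1$. We delete the edges that join two Dirichlet nodes and merge all Dirichlet nodes into one root; if there are none, any node serves as the root. The mesh is now a network with resistances $r_e$, and Thomson's principle reads
\begin{equation}\label{thomson}
\beta W(x)=\min_{B^{\sf T}f=q}\ \frac12\sum_e r_ef_e^2 .
\end{equation}
The minimizer $f^x$ is the rescaled flux of the electric displacement, and $rf^x$ is a gradient. The space $Z=\ker B^{\sf T}$ of transverse fluxes is the cycle space of the network. We denote its dimension by $m$.

Let $Y$ be the matrix whose columns are the $m$ fundamental cycles of a fixed spanning tree. An $m\times m$ minor of $Y$ equals $\pm1$ if its rows form the complement of a spanning tree, and vanishes otherwise. The Cauchy--Binet formula therefore gives Kirchhoff's theorem \cite{Kirchhoff},
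\begin{equation}\label{kirchhoff}
\det(Y^{\sf T}rY)=\sum_T\prod_{e\notin T}r_e ,
\end{equation}
where $T$ runs over the spanning trees. Integration over a real flux produces the power $-1/2$ of this determinant, which is the unwanted factor of the auxiliary field method. We take instead a \emph{complex} flux with $B^{\sf T}f=q$. It can be written $f=f^x+Y\zeta$ with $\zeta\in\mathbb C^m$, and we let $df$ be the Lebesgue measure in $\zeta$. This measure does not depend on the choice of the origin $f^x$. Since $rf^x$ is orthogonal to $Z$,
\begin{equation}\label{gauss}
\int df\,e^{-\frac12\sum_er_e|f_e|^2}=\frac{(2\pi)^m\,e^{-\beta W(x)}}{\det(Y^{\sf T}rY)} .
\end{equation}
We define the local Hamiltonian
\begin{equation}\label{H}
H(x,f,T)=\beta U+\frac12\sum_er_e|f_e|^2-\sum_{e\notin T}\ln r_e .
\end{equation}
Multiplying Eqs.~(\ref{kirchhoff}) and (\ref{gauss}), we obtain for every configuration
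\begin{equation}\label{main}
\sum_T\int_{B^{\sf T}f=q}\!\!df\ e^{-H(x,f,T)}=(2\pi)^m\,e^{-\beta[U(x)+W(x)]} .
\end{equation}
This identity is our main result: the weight $e^{-H}$ is positive and local, and its marginal is exactly $\pi$. Given $x$, the tree and the flux are independent. The tree has weight $\prod_{e\in T}r_e^{-1}$. The real and imaginary parts of $\xi=f-f^x$ are independent centered Gaussian vectors in $Z$, with precision $r$ and thus with covariance $\Sigma\le\kappa$.

To move a particle, we take a block $S$ of grid edges, of bounded size, that covers all the changes of $r$ and $q$. The block and one of its spanning trees are determined by the unordered pair of old and new positions. Carrying the charge $q'-q$ along this small tree defines a bounded real current $j$, supported in $S$, with $B^{\sf T}j=q'-q$. The reverse move has the same block and the current $-j$. We propose $(x,f,T)\to(x',f+j,T)$ and accept with probability $\min(1,e^{-\Delta H})$, where
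\begin{equation}\label{dH}
\begin{split}
\Delta H={}&\beta(U'-U)-\sum_{e\in S\setminus T}\ln\frac{r'_e}{r_e}\\
&+\frac12\sum_{e\in S}\big(r'_e|f_e+j_e|^2-r_e|f_e|^2\big).
\end{split}
\end{equation}
The translation by $j$ preserves $df$, so detailed balance holds. Both the evaluation of Eq.~(\ref{dH}) and the update after acceptance take $O(1)$ operations.

It remains to renew $f$ and $T$ at fixed $x$, on all length scales, in $O(n)$ operations. For this we need a fast bounded projector onto $Z$. We build it from the multilevel splitting of finite element spaces \cite{Griebel}, as is done for divergence-free wavelets \cite{Lemarie}. Lengths are measured in units of $h$.

In one direction, let $V_\ell$, $0\le\ell\le J$, be the space of continuous piecewise linear functions on $2^\ell$ equal intervals that satisfy the periodic or Dirichlet conditions of this direction. Let $V_{-1}$ be the space of constants in $V_0$, which may be $\{0\}$. Let $D_{-1}$ and $D_\ell$ be the $L^2$-orthogonal projectors onto $V_{-1}$ and $V_\ell\ominus V_{\ell-1}$, and put $\omega_\ell=2^\ell/L$. For $v\in V_J$,
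\begin{equation}\label{norm1}
\|\partial v\|^2\asymp\sum_{\ell\ge0}\omega_\ell^2\|D_\ell v\|^2 .
\end{equation}
We recall the proof. Let $I_k$ be nodal interpolation in $V_k$, with $I_{-1}v=v(0)$ if $V_{-1}\ne\{0\}$ and $I_{-1}=0$ otherwise. Put $s_k=(I_k-I_{k-1})v$ for $k\ge0$. The derivatives $\partial s_k$ are orthogonal, $\|s_k\|\le C\|\partial s_k\|/\omega_k$, and $D_\ell s_k=0$ for $k<\ell$. This gives the first of the inequalities
\begin{equation*}
\begin{aligned}
\omega_\ell\|D_\ell v\|&\le C\sum_{k\ge\ell}2^{\ell-k}\|\partial s_k\|,\\
\|\partial s_k\|&\le C\sum_{\ell\ge k}2^{(k-\ell)/2}\omega_\ell\|D_\ell v\| .
\end{aligned}
\end{equation*}
For the second, take $w\in V_\ell$. Then $(I_k-I_{k-1})w$ vanishes if $k>\ell$. If $k\le\ell$, its derivative has squared norm at most $\|\partial I_kw\|^2\le C\omega_k\omega_\ell\|w\|^2$, because $4\omega_k$ times the sum of $w^2$ over the nodes of level $\ell$ bounds $\|\partial I_kw\|^2$. Young's convolution inequality now gives Eq.~(\ref{norm1}).

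In three dimensions, we identify a nodal vector with its tensor product interpolant. The part $u_\alpha$ of an edge vector $u$ in direction $\alpha$ is identified with a function that is piecewise constant in this direction and piecewise linear in the other two. The $L^2$ norms $\|\cdot\|$ are equivalent to the Euclidean norms $|\cdot|$ of the coefficients. Put $D_{\bm\ell}=D_{\ell_1}\otimes D_{\ell_2}\otimes D_{\ell_3}$ and $\omega_{\bm\ell}=\max_\alpha\omega_{\ell_\alpha}$. Applying Eq.~(\ref{norm1}) in each direction gives
\begin{equation}\label{norm3}
|Bv|^2\asymp{\sum_{\bm\ell}}'\,\omega_{\bm\ell}^2\|D_{\bm\ell}v\|^2 ,
\end{equation}
where the prime omits the constant mode $\bm\ell=(-1,-1,-1)$.

Let $\Lambda_\alpha$ act on each line of direction $\alpha$ as follows. It subtracts the mean if the line is periodic or has two Dirichlet ends. It then integrates, starting from a Dirichlet end if there is one and from the origin otherwise. Thus $\|\partial_\alpha\Lambda_\alpha u_\alpha\|\le\|u_\alpha\|$, and $\Lambda_\alpha\partial_\alpha v-v$ belongs to $V_{-1}$ on each line. With $\alpha(\bm\ell)$ the first direction in which $\ell_\alpha$ is largest, we define
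\begin{equation}\label{P}
Ru={\sum_{\bm\ell}}'D_{\bm\ell}\,\Lambda_{\alpha(\bm\ell)}u_{\alpha(\bm\ell)},\qquad P=1-(BR)^{\sf T}.
\end{equation}
Since $\ell_{\alpha(\bm\ell)}\ge0$ in every term, $RBv$ equals $v$ up to a constant. Therefore $BR$ is a projector onto the gradients, and $P$ is a projector onto $Z$. By Eqs.~(\ref{norm3}) and (\ref{norm1}),
\begin{equation*}
|BRu|^2\le C\sum_\alpha\sum_{\bm\ell:\,\ell_\alpha\ge0}\omega_{\ell_\alpha}^2\|D_{\bm\ell}\Lambda_\alpha u_\alpha\|^2\le C|u|^2 .
\end{equation*}
Hence $\|P\|\le M$ for a numerical constant $M\ge1$, which we fix.

On a line, all the $D_\ell v$, each stored in the nodal basis of $V_\ell$, occupy $O(L)$ numbers. They are found in $O(L)$ operations by restricting the load vector and solving one tridiagonal or cyclic system per level. They are summed in $O(L)$ operations by successive interpolations. Doing this in the three directions applies $R$ and $P$ in $O(n)$ operations, and the transposed steps apply $R^{\sf T}$ and $P^{\sf T}$ at the same cost.

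The tree is renewed by Wilson's algorithm, which draws it exactly from loop-erased random walks with conductances $1/r_e$ \cite{Wilson}. The expected number of steps is the trace of the Green function of the walk stopped at the root \cite{Wilson,Marchal}. This trace is $\sum_i\mathcal R_i\sum_{e\ni i}r_e^{-1}$, where $\mathcal R_i$ is the effective resistance from node $i$ to the root. Now $\|D_{\bm\ell}v\|_\infty^2\le C\omega_{\ell_1}\omega_{\ell_2}\omega_{\ell_3}\|D_{\bm\ell}v\|^2$. For any two nodes, Eq.~(\ref{norm3}) and the Cauchy--Schwarz inequality then give
\begin{equation*}
(v_i-v_k)^2\le C|Bv|^2\,{\sum_{\bm\ell}}'\frac{\omega_{\ell_1}\omega_{\ell_2}\omega_{\ell_3}}{\omega_{\bm\ell}^2}\le C|Bv|^2,
\end{equation*}
the sum being at most $C\sum_\ell\omega_\ell\le C$. By Dirichlet's principle $\mathcal R_i\le C$, so a new tree costs $O(n)$ expected operations for every $x$.

The flux cannot be renewed by a Fourier transform, as in a uniform medium \cite{Duncan05}, because $r$ is not constant. We combine a Gaussian data augmentation \cite{Marnissi} with the step of Leimkuhler and Matthews \cite{LM}, which has no bias for Gaussian distributions. Let $\Gamma=P/(\sqrt2M)$, and let $K$ be the restriction of $\Gamma\Gamma^{\sf T}$ to $Z$. For $z\in Z$ we have $z\cdot P^{\sf T}z=|z|^2$, whence $|P^{\sf T}z|\ge|z|$ and
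\begin{equation}\label{K}
\frac1{2M^2}\le K\le\frac12 .
\end{equation}
We add to the state a complex edge vector $p$, which particle moves leave unchanged. In equilibrium, its real and imaginary parts are centered Gaussian vectors of covariance $1-\Gamma^{\sf T}\Gamma$, independent of each other and of $(x,f,T)$. This law does not depend on $x$, and its density is never evaluated.

The renewal draws a sign $\sigma=\pm1$ with equal probabilities, and two edge vectors $\nu,\tilde\nu$ whose real and imaginary parts are standard normal. It then performs, in this order,
\begin{equation}\label{renew}
\begin{aligned}
\eta&\leftarrow(1-r)f+(1-r)^{1/2}\nu,\\
p&\leftarrow p-\sigma\Gamma^{\sf T}(f-\eta),\\
f&\leftarrow f+\sigma\Gamma(p-\tilde\nu),\\
p&\leftarrow\tilde\nu+\sigma\Gamma^{\sf T}(f-\eta),
\end{aligned}
\end{equation}
and discards $\eta$. It costs $O(n)$ operations and preserves Gauss's law, since $\Gamma$ maps into $Z$.

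We now show that this update is reversible and has a spectral gap independent of $n$. Complex vectors are regarded as real vectors of twice the dimension. Given $\eta$, the flux has density proportional to $e^{-|f-\eta|^2/2}$ on its affine space. The orthogonal projection $w$ of $f-\eta$ on $Z$ is thus standard normal in $Z$, and $\Gamma^{\sf T}(f-\eta)=\Gamma^{\sf T}w$. Consider the invertible change of variables
\begin{equation*}
\begin{aligned}
p_\sigma&=p-\sigma\Gamma^{\sf T}w,\\
w_\sigma&=w+\sigma\Gamma p_\sigma=(1-K)w+\sigma\Gamma p .
\end{aligned}
\end{equation*}
The covariance of $p_\sigma$ is the identity, and $\Cov(w_\sigma,p_\sigma)=-\sigma\Gamma+\sigma\Gamma=0$. The last three lines of Eq.~(\ref{renew}) keep $w_\sigma$ and replace $p_\sigma$ by $\tilde\nu$. They are therefore an exact heat-bath step, whose transition operator $G_\sigma$ is the conditional expectation given $w_\sigma$. Moreover,
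\begin{equation*}
\begin{aligned}
\Cov(w_\sigma,w_\sigma)&=1-K,\\
\Cov(w_+,w_-)&=(1-K)(1-2K).
\end{aligned}
\end{equation*}
For two jointly Gaussian vectors, the largest correlation between square integrable functions of each is attained by linear functions \cite{Janson}. By Eq.~(\ref{K}), $\|G_+G_-\|\le1-M^{-2}$ on centered functions. Two orthogonal projectors satisfy $\|G_++G_-\|\le1+\|G_+G_-\|$, so the average of $G_+$ and $G_-$ has a gap of at least $1/(2M^2)$.

Next, conditioning on $\eta$ changes the covariance of $f$ on $Z$ from $\Sigma\le\kappa$ to the identity, and leaves that of $p$ unchanged. The same Gaussian theorem shows that the mean conditional variance of any function of $(f,p)$ is at least $1/\kappa$ times its variance. For a reversible chain in equilibrium, let $\mathcal E(F)$ be half the mean square change of $F$ in one step. The update (\ref{renew}) is reversible given $\eta$, hence reversible, and its form $\mathcal E$ is the average over $\eta$ of the conditional ones. Its gap is thus at least $1/(2\kappa M^2)$. Drawing an independent tree at the same time preserves this bound. For every function $F(x,f,T,p)$, the complete renewal therefore satisfies
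\begin{equation}\label{gapren}
\mathcal E_{\rm ren}(F)\ge\frac{\langle\Var_xF\rangle}{2\kappa M^2},
\end{equation}
where the subscript $x$ denotes conditioning on the configuration.

A simulation in the canonical ensemble is organized as follows.
\begin{itemize}
\item[(a)] The mesh is built and the one-dimensional systems that define $D_\ell$ are factorized.
\item[(b)] An initial configuration is chosen, and its cell lists, $r$ and $q$ are computed. One sets $f=R^{\sf T}q$, which obeys Gauss's law, and $p=0$. A tree is drawn and stored as one bit per edge.
\item[(c)] At each step, with probability $1-1/N$, a trial move is accepted or rejected by Eq.~(\ref{dH}).
\item[(d)] Otherwise, $T$ is redrawn by Wilson's algorithm and $(f,p)$ is updated by Eq.~(\ref{renew}).
\item[(e)] Averages are accumulated. The quantity $\frac12\sum_er_e|f_e|^2-m$, which is updated along with $f$, is an unbiased estimator of $\beta W$ in equilibrium.
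\end{itemize}
The chain is reversible, and the marginal of its stationary law is $\pi$. Initialization and memory are $O(N)$. From any state, the expected cost of a step is $O(1+n/N)=O(1)$.

To measure the efficiency of this chain, we associate with each trial move the number
\begin{equation}\label{lambda}
\begin{gathered}
\lambda=\lambda_x+\lambda_{x'},\\
\lambda_y=\kappa\sum_e(r'_e-r_e)^2(f^y_e)^2 .
\end{gathered}
\end{equation}
It is symmetric in $x$ and $x'$, and involves the field only where the move changes the permittivity. The \emph{reference chain}, marked by a star, has the same trial moves and the acceptance probability
\begin{equation}\label{ref}
e^{-3\lambda}\min\big(1,e^{-\beta(U'+W'-U-W)}\big).
\end{equation}
It uses exact energies, has no auxiliary variables, and is reversible for $\pi$.

For a centered observable $g(x)$ of unit variance, let $\tau(g)$ be the integrated autocorrelation time, normalized so that an average over $t$ steps has asymptotic variance $(2\tau-1)/t$. Let $t_{\rm rel}$ be the inverse spectral gap. All times are counted in steps. \emph{Under assumptions (i)--(iii), there is a constant $C$, independent of $N$ and $L$, such that for every such observable}
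\begin{equation}\label{times}
\tau(g)\le C\,\tau^*(g),\qquad t_{\rm rel}\le C\max(t^*_{\rm rel},N).
\end{equation}

The difficulty is that about $N$ moves share one renewal of the auxiliary variables. We handle it by a two-scale argument in the spirit of ref.~\cite{GOVW}. Consider first one allowed move. Let $\chi$ be the conditional density of $(f+j,T)$ given $x'$, divided by that of $(f,T)$ given $x$. By Eq.~(\ref{main}), $e^{-\Delta H}=\chi\,\pi(x')/\pi(x)$. Inserting $f=f^x+\xi$ in Eq.~(\ref{dH}), we find
\begin{equation}\label{chi}
\begin{split}
\ln\chi={}&-b\cdot{\rm Re}\,\xi-\frac12\sum_{e\in S}(r'_e-r_e)|\xi_e|^2\\
&+\sum_{e\in S\setminus T}\ln\frac{r'_e}{r_e}-\frac12\,b\cdot\Sigma'b ,
\end{split}
\end{equation}
where $b=(r'-r)f^x+r'j$ is supported in $S$. The last term is fixed by $\langle\chi\rangle_x=1$; the determinants cancel in this average by Eq.~(\ref{kirchhoff}). Since $\Sigma,\Sigma'\le\kappa$ and $S$ and $j$ are bounded,
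\begin{equation*}
\langle|\ln\chi|\rangle_x\le C+\kappa|b|^2\le C+2\lambda_x .
\end{equation*}
Put $\psi=\min(1,\chi)$, and let $\psi'$ be the same function for the reverse move. The overlap $\bar\psi=\langle\psi\rangle_x=\langle\psi'\rangle_{x'}$ is symmetric in $x$ and $x'$. Jensen's inequality, applied in both directions, gives the first of the bounds
\begin{equation}\label{overlap}
\bar\psi\ge c\,e^{-\lambda},\qquad \langle|\nabla_f\psi|^2\rangle_x\le C(1+\lambda).
\end{equation}
The second follows from Eq.~(\ref{chi}) and $|\nabla_f\psi|\le|\nabla_f\ln\chi|$. Note that $\psi$ lies in $[0,1]$ and depends on $f$ and $T$ only through their restrictions to $S$.

Now fix $x$ and $\delta$, and label by $a$ the quantities attached to the allowed moves of the different particles. By (ii) and (iii), each edge lies in a bounded number of blocks $S_a$. We claim that, for any real numbers $t_a$, the sum $\Psi=\sum_at_a\psi_a$ satisfies
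\begin{equation}\label{almost}
\Var_x\Psi\le C\sum_at_a^2(1+\lambda_a).
\end{equation}
As $f$ and $T$ are independent, the variance is at most the sum of the mean variances with respect to each of them. For the flux, the Gaussian Poincar\'e inequality gives the bound $\kappa\langle|\nabla_f\Psi|^2\rangle_x$. The bounded overlap of the blocks and Eq.~(\ref{overlap}) turn it into the right-hand side of Eq.~(\ref{almost}).

For the tree, consider the walk that removes a uniformly chosen edge $e$ from $T$ and then adds an edge $\tilde e$ with probability proportional to the weight of the resulting tree. Theorem 1.1 of ref.~\cite{ALOV} states that such a walk has a gap of at least $1/d$ for any strongly log-concave distribution on sets of $d$ elements. It applies to weighted spanning trees, whose generating polynomial is real stable. One step of the walk changes $\Psi$ by at most $\theta_e+\theta_{\tilde e}$, where $\theta_e=\sum_{a:\,e\in S_a}|t_a|$. In equilibrium, $e$ and $\tilde e$ have the same law, which gives each edge a probability of at most $1/d$. The variance with respect to $T$ is therefore at most
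\begin{equation*}
\frac d2\big\langle(\theta_e+\theta_{\tilde e})^2\big\rangle\le2\sum_e\theta_e^2\le C\sum_at_a^2 ,
\end{equation*}
and Eq.~(\ref{almost}) is proved. Choosing $t_a=\Cov_x(F,\psi_a)/(1+\lambda_a)$ and applying the Cauchy--Schwarz inequality to $\Cov_x(F,\Psi)$, we deduce
\begin{equation}\label{bessel}
\sum_a\frac{\Cov_x(F,\psi_a)^2}{1+\lambda_a}\le C\Var_xF .
\end{equation}

Let $\bar F(x)=\langle F\rangle_x$, and let $\Delta F$ be the change of $F$ under the proposed move. The definition of $\psi$ gives $\langle\psi\,\Delta F\rangle_x=\langle\psi'F\rangle_{x'}-\langle\psi F\rangle_x$, that is,
\begin{equation*}
\begin{split}
\bar\psi\,[\bar F(x')-\bar F(x)]={}&\langle\psi\,\Delta F\rangle_x+\Cov_x(F,\psi)\\
&-\Cov_{x'}(F,\psi').
\end{split}
\end{equation*}
We square this equation and divide by $1+\lambda\le e^\lambda$. With Eq.~(\ref{overlap}), we obtain
\begin{equation}\label{pointwise}
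\begin{split}
c\,e^{-3\lambda}&[\bar F(x')-\bar F(x)]^2\le\langle\psi\,(\Delta F)^2\rangle_x\\
&+\frac{\Cov_x(F,\psi)^2+\Cov_{x'}(F,\psi')^2}{1+\lambda}.
\end{split}
\end{equation}
We multiply by $\frac12\min(\pi(x),\pi(x'))$, average over $a$ and $\delta$, and integrate over $x$. The left-hand side becomes $c\,\mathcal E^*(\bar F)$. The first term on the right is at most the form $\mathcal E_{\rm move}(F)$ of step (c), because
\begin{equation}\label{minmin}
\min\big(1,\pi(x')/\pi(x)\big)\,\psi\le\min(1,e^{-\Delta H}).
\end{equation}
The two covariance terms have equal integrals, by reversal of the move. By Eq.~(\ref{bessel}), each is at most $C\langle\Var_xF\rangle/N$. The complete algorithm has $\mathcal E=(1-1/N)\mathcal E_{\rm move}+\mathcal E_{\rm ren}/N$, so Eq.~(\ref{gapren}) yields
\begin{equation}\label{forms}
\mathcal E^*(\bar F)+\frac1N\langle\Var_xF\rangle\le C\,\mathcal E(F).
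\end{equation}
The second bound in Eq.~(\ref{times}) follows from $\Var F=\Var\bar F+\langle\Var_xF\rangle$. The first follows from $\langle gF\rangle=\langle g\bar F\rangle$ and from the variational formula $\tau(g)=\sup_F[2\langle gF\rangle-\mathcal E(F)]$ for reversible chains \cite{KV}. This completes the proof.

The reference chain is close to the usual Metropolis chain in the following senses. First, if the dielectric is fixed, however inhomogeneous, then $\lambda=0$ and the two chains coincide. In a uniform medium this is the chain of ref.~\cite{Mazars}.

Second, if $\lambda\le\lambda_0$ for all moves, the Metropolis form is at most $e^{3\lambda_0}\mathcal E^*$. Equation (\ref{times}) then holds for the undamped Metropolis chain, with $C$ replaced by $Ce^{3\lambda_0}$. This covers a bounded number of ions in an arbitrarily large mobile dielectric solvent. Indeed, $f^x$ runs down the potential and has no directed cycle, so $|f^x_e|\le\sum_i|q_i|$.

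Third, in general, Eq.~(\ref{thomson}) gives $\sum_a\lambda_x\le C\beta W(x)$ for each $\delta$. If $\vartheta$ is the equilibrium acceptance rate of the Metropolis chain, the mean of $\lambda$ over its accepted moves is thus at most $C\langle\beta W\rangle/(N\vartheta)$. By Eqs.~(\ref{overlap}) and (\ref{minmin}) and Jensen's inequality, the acceptance rate of step (c) is at least
\begin{equation}
c\,\vartheta\,\exp\Big(-\frac{C\langle\beta W\rangle}{N\vartheta}\Big).
\end{equation}
It stays bounded away from zero as $N$ grows whenever $\vartheta$ does and the electrostatic energy is extensive.

Compared with the Finite Element algorithm of ref.~\cite{Mazars}, the update after acceptance falls from $O(n)$ to $O(1)$ and the memory from $O(n^2)$ to $O(n)$, and the stiffness matrix may change at every move. Compared with the methods of refs.~\cite{Hoft,Saunders,Gao}, the factor $\log N$ disappears and no pair potential is needed. Compared with auxiliary field methods \cite{Maggs02,Maggs04,Duncan06,Duncan06b}, from which the constrained flux and its local update are taken, the determinant is removed exactly, with a number of fields independent of $N$. The decorrelation is also controlled uniformly in the size of the system. That spanning trees represent Laplacian determinants is classical \cite{Kirchhoff,Caracciolo}; to our knowledge, they have not been used before to cancel this one in a simulation.

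The result has several limits. The algorithm is exact for the energy (\ref{W}) and inherits its discretization error, including the dependence of the self-energy on the position relative to the mesh. When the field at moving dielectric interfaces is unbounded, Eq.~(\ref{times}) is proved for the damped chain (\ref{ref}) only. The identity (\ref{main}) holds on any mesh whose stiffness matrix is a network Laplacian with positive conductances, but we have constructed $P$ and bounded $\mathcal R_i$ only for the cube, and elements of higher order are not covered. Finally, the constants have not been optimized, and they deteriorate with the dielectric contrast and the electrostatic coupling. No simulation is reported here, and the size at which the method becomes faster in practice remains to be measured.

\begin{thebibliography}{99}
\bibitem{Hoft} T. A. H\"oft and B. K. Alpert, SIAM J. Sci. Comput. {\bf 39}, A1038 (2017).
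\bibitem{Saunders} W. R. Saunders, J. Grant and E. H. M\"uller, arXiv:2006.16622.
\bibitem{Gao} X. Gao, S. Jiang, J. Liang and Q. Zhou, arXiv:2601.09288.
\bibitem{Muller} F. M\"uller, H. Christiansen and W. Janke, arXiv:2207.14670.
\bibitem{Kapfer} S. C. Kapfer and W. Krauth, arXiv:1606.06780.
\bibitem{Mazars} M. Mazars, arXiv:1003.0527.
\bibitem{Maggs02} A. C. Maggs and V. Rossetto, Phys. Rev. Lett. {\bf 88}, 196402 (2002); for particles off the lattice, see J. Rottler and A. C. Maggs, arXiv:cond-mat/0308441.
\bibitem{Maggs04} A. C. Maggs, arXiv:cond-mat/0304521.
\bibitem{Duncan06} A. Duncan, R. D. Sedgewick and R. D. Coalson, arXiv:cond-mat/0509069.
\bibitem{Duncan06b} A. Duncan and R. D. Sedgewick, arXiv:cond-mat/0602363.
\bibitem{Correct} {\it Monte Carlo simulation of electrostatic interactions in inhomogeneous dielectric media: Correct sampling for the local lattice simulation algorithm}, arXiv:1705.03979.
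\bibitem{Kirchhoff} G. Kirchhoff, Ann. Phys. Chem. {\bf 72}, 497 (1847).
\bibitem{Griebel} M. Griebel and P. Oswald, Adv. Comput. Math. {\bf 4}, 171 (1995).
\bibitem{Lemarie} P. G. Lemari\'e-Rieusset, Rev. Mat. Iberoam. {\bf 8}, 221 (1992).
\bibitem{Wilson} D. B. Wilson, in {\it Proc. 28th ACM Symposium on Theory of Computing} (1996), p.~296.
\bibitem{Marchal} P. Marchal, Electron. Commun. Probab. {\bf 5}, 39 (2000).
\bibitem{Duncan05} A. Duncan, R. D. Sedgewick and R. D. Coalson, arXiv:cond-mat/0508266. For multilevel sampling of Gaussian fields, see also J. Goodman and A. D. Sokal, Phys. Rev. D {\bf 40}, 2035 (1989).
\bibitem{Marnissi} Y. Marnissi, E. Chouzenoux, A. Benazza-Benyahia and J.-C. Pesquet, Entropy {\bf 20}, 110 (2018).
\bibitem{LM} B. Leimkuhler and C. Matthews, Appl. Math. Res. Express {\bf 2013}, 34 (2013).
\bibitem{Janson} S. Janson, {\it Gaussian Hilbert Spaces} (Cambridge University Press, 1997), Chap.~10.
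\bibitem{GOVW} N. Grunewald, F. Otto, C. Villani and M. G. Westdickenberg, Ann. Inst. H. Poincar\'e Probab. Stat. {\bf 45}, 302 (2009).
\bibitem{ALOV} N. Anari, K. Liu, S. Oveis Gharan and C. Vinzant, arXiv:1811.01816.
\bibitem{KV} C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. {\bf 104}, 1 (1986); S. Caracciolo, A. Pelissetto and A. D. Sokal, J. Stat. Phys. {\bf 60}, 1 (1990).
\bibitem{Caracciolo} S. Caracciolo, J. L. Jacobsen, H. Saleur, A. D. Sokal and A. Sportiello, Phys. Rev. Lett. {\bf 93}, 080601 (2004).
\end{thebibliography}

\end{document}
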